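\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Kernel}{\mathcal K}
\newcommand{\Kemeny}{t_{\odot}}
\newcommand{\meet}{\tau_{\rm meet}}
\newcommand{\tmeet}{t_{\rm meet}}
\newcommand{\Reff}{R_{\rm eff}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bfseries A short proof of the meeting-time bounds for the largest
component of the Erd\H{o}s--R\'enyi random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

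\begin{document}
\maketitle

\begin{abstract}
Koval, Peres and Trapman showed that two independent random walks on the largest
component of $G(n,p)$ meet in expected time of order $n$, in the critical window
and in the slightly and strictly supercritical regimes. We give a short proof
with the same uniformity of constants. The lower bound uses one test function for
all three regimes, and is proved by counting trails in $G(n,p)$. The upper bound
compares the meeting time directly with the random target time, which above the
window is controlled by one deterministic inequality. No mixing-time estimate is
needed.
\end{abstract}

\section{Main result}\label{sec:main}

On a finite connected graph $G$, run two independent continuous-time simple random
walks $(X_t)$ and $(Y_t)$, each jumping at rate $1$. Denote their stationary law
by $\pi$, and set
\[
  \meet=\inf\{t\ge0:X_t=Y_t\},\qquad
  \tmeet(G)=\max_{x,y}\E^G_{x,y}\meet .
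\]
Here $\E^G$ averages over the walks only, and its subscript gives the initial
state or law. We write $\cC_1$ for the largest component of the
Erd\H{o}s--R\'enyi graph $G(n,p)$. Our purpose is to give a simpler proof of the
following theorem of Koval, Peres and Trapman \cite[Theorem~1]{kpt}.

\begin{theorem}[Meeting-time bounds]\label{thm:main}
There are absolute constants $0<c<C<\infty$ for which
\begin{equation}\label{eq:main}
  cn\le\E^{\cC_1}_{\pi\otimes\pi}\meet\le\tmeet(\cC_1)\le Cn
\end{equation}
holds with probability tending to one in each of these two regimes:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p=(1+\eps)/n$, where $\eps\to0$ and $\eps^3n\to\infty$;
\item $p=\lambda/n$, where $\lambda>1$ is fixed.
\end{enumerate}
In particular, $c$ and $C$ depend on neither $\eps$ nor $\lambda$. In the critical
window the following holds.
\begin{enumerate}[label=\textup{(\roman*)},start=3]
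\item Given $A_0\ge0$ and $\eta>0$, there are constants $0<c<C<\infty$, depending
only on $A_0$ and $\eta$, such that if $|n^{1/3}(np-1)|\le A_0$, then
\eqref{eq:main} has probability at least $1-\eta$ for all large $n$.
\end{enumerate}
\end{theorem}

In \cite{kpt} the theorem is also applied to coalescence and voter consensus. We
do not revisit that application.

\section{Background}\label{sec:background}

Aldous \cite{aldous} bounded the meeting time of a reversible chain in terms of
its hitting and mixing times. For $np\gg\log n$, van Belle and Klimovsky \cite{bk}
obtained the asymptotics and the fluctuations of the discrete-time stationary
meeting time on $G(n,p)$. For the sparse graphs of Theorem~\ref{thm:main}, the
only earlier proof we know is that of \cite{kpt}.

We keep two ideas from that proof. The first is to bound the random target time in
the contiguous models of the giant \cite{dklp,dlp}, by sending the currents of the
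unweighted kernel along the subdivided edges. The second is to obtain the lower
bound from a test function built from a truncated distance.

Three changes shorten the argument. The main one is in the lower bound. In
\cite{kpt} there are three test functions, according to the range of $p$. The one
used just above criticality involves distance in the $2$-core, and requires
moments and concentration for first-passage balls in the kernel. Our test function
counts the edges that lie in the middle of a long trail. It needs no description
of $\cC_1$ beyond a lower bound on its number of edges. Second, one deterministic
inequality, Lemma~\ref{lem:pieces}, replaces the two separate analyses in
\cite{kpt} of resistance moments and of quadratic forms in the tree masses. After
it, only sums of independent variables have to be controlled. Third, a direct
comparison of meeting and target times removes Aldous's inequality and the three
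mixing-time theorems from the proof.

Several tools are borrowed. Lemma~\ref{lem:energy}(a) is the classical extremal
principle for hitting times \cite[Chapter~3]{af}. Up to the value of the constant,
Lemma~\ref{lem:energy}(b) also follows from \cite[Proposition~2]{aldous} and the
comparison of mixing and target times in \cite[Chapter~4]{af}.
Lemma~\ref{lem:survival} is a standard form of Kolmogorov's estimate.
Lemma~\ref{lem:pieces} combines the Schur test with a degree-weighted version of a
current estimate in \cite{kpt}. The central edges of Section~\ref{sec:lower} are a
symmetric variant of the \emph{lanes} of Nachmias and Peres \cite{np}, and our
first-moment count parallels their Proposition~5.6. The two uses of Harris's
inequality are standard devices in percolation. All numbered lemmas are proved
below, and no result of \cite{kpt} is used.

\section{Notation, published inputs, and auxiliary model}\label{sec:notation}

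From now on $c$ and $C$ denote positive absolute constants that may change from
line to line. The constants implicit in $\asymp$ are also absolute. \emph{With
high probability} means with probability tending to one as $n\to\infty$.

Let $G$ be a connected multigraph with $m\ge1$ edges of unit conductance. Loops
count twice in the degree $d(x)$, so $\pi(x)=d(x)/(2m)$ is the law of a random
endpoint of a uniform edge. Define the energy of $g:V(G)\to\mathbb R$ and the
\emph{random target time} by
\[
  \cD(g)=\sum_{uv\in E(G)}(g(u)-g(v))^2,\qquad
  \Kemeny(G)=m\sum_{x,y}\pi(x)\pi(y)\Reff(x,y).
\]
We use the following textbook facts \cite[Chapters~9 and~10]{lp}. Effective
resistance is a metric and is at most the graph distance. It is at most the energy
of any unit flow between the two vertices (Thomson's principle), and
$(g(x)-g(y))^2\le\Reff(x,y)\cD(g)$ for every $g$ (Dirichlet's principle). From any
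starting vertex, the expected time to hit an independent sample from $\pi$ is
$\Kemeny(G)$.

In both supercritical regimes, (i) and (ii), write $\lambda=np=1+\eps$. In either
one, $\lambda$ stays bounded and $\eps^3n\to\infty$. Let $\mu\in(0,1)$ solve
$\mu\ee^{-\mu}=\lambda\ee^{-\lambda}$, and put $\delta=1-\mu$. Then
\begin{equation}\label{eq:parameters}
  \delta\asymp\eps/\lambda,\qquad \mu\le\lambda\ee^{1-\lambda}\le C\lambda^{-6}.
\end{equation}
The first relation holds because $\delta\lambda/\eps$ is a positive continuous
function of $\eps\in(0,\infty)$ with limit $1$ at both ends. We need four
published facts about random graphs.

\paragraph{Size of the giant.}
In regime (i), $|\cC_1|/(\eps n)\to2$ in probability \cite{luczak}. In regime
(ii), $|E(\cC_1)|/n\to(\lambda^2-\mu^2)/(2\lambda)>\eps/2$ in probability; see for
instance \cite{pw}. Thus in both regimes, with high probability,
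\begin{equation}\label{eq:giant}
  |E(\cC_1)|\ge\eps n/2 .
\end{equation}

\paragraph{Critical size and diameter.}
In regime (iii) there is $B=B(A_0,\eta)$ such that, for large $n$, with
probability at least $1-\eta/2$,
\begin{equation}\label{eq:critical}
  B^{-1}n^{2/3}\le|E(\cC_1)|\le Bn^{2/3},\qquad \diam(\cC_1)\le Bn^{1/3}.
\end{equation}
See \cite[Theorem~1.2(a),(b)]{np} and the size estimate recalled just after it.

\paragraph{The auxiliary model.}
Let $\Lambda$ be Gaussian with mean $\lambda-\mu$, and with variance $1/(\eps n)$
in regime (i) and $1/n$ in regime (ii). Given $\Lambda>0$, build a multigraph $H$
in three steps.
\begin{enumerate}
\item Take independent Poisson$(\Lambda)$ variables $D_1,\dots,D_n$, conditioned
on $\sum_uD_u\one_{\{D_u\ge3\}}$ being even. The \emph{kernel} $\Kernel$ is the
configuration-model multigraph on $\{u:D_u\ge3\}$ with degrees $D_u$.
\item Independently turn each edge $e$ of $\Kernel$ into a path of length $L_e$,
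where $\Pbb(L_e=j)=\delta\mu^{j-1}$ for $j\ge1$.
\item At each vertex now present, root an independent Galton--Watson tree with
Poisson$(\mu)$ offspring.
\end{enumerate}
The event $\Lambda\le0$ has probability $o(1)$, and on it $H$ is arbitrary. If a
graph property holds with high probability for $H$, then it does so for $\cC_1$.
This is \cite[Theorem~2]{dklp} in regime (i) and \cite[Theorem~1]{dlp} in regime
(ii).

\paragraph{Expansion.}
Consider a configuration-model multigraph on $N$ vertices with all degrees in
$[3,N^{0.02}]$. With probability tending to one as $N\to\infty$, uniformly in the
degrees, its conductance is at least an absolute constant \cite[Lemma~5.3]{bkw}.
It is then connected, and Cheeger's inequality gives an absolute $\gamma>0$ with
\begin{equation}\label{eq:poincare}
  \gamma\sum_a d(a)\,(g(a)-\hat g)^2\le\cD(g)\qquad\text{for all }g,
\end{equation}
where $\hat g$ is the degree-weighted mean of $g$.

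\medskip
Theorem~\ref{thm:main} rests on the next two estimates, whose proofs are deferred
to Sections~\ref{sec:upper} and~\ref{sec:lower}.

\begin{lemma}[Supercritical random-target bound]\label{lem:target}
In regimes \textup{(i)} and \textup{(ii)}, $\Kemeny(\cC_1)\le Cn$ with high
probability.
\end{lemma}

\begin{lemma}[Lower bound for all large components]\label{lem:lower}
Let $\lambda\ge1$, $p\le\lambda/n$ and $m_0>0$. Let $k\ge0$ be an integer with
$k(\lambda-1)\le1$ and $(k+1)^3\le n$. Except with probability at most
\[
  C\lambda^2\left(\frac{(k+1)^3}{n}+\frac{(k+1)n}{m_0^2}\right),
\]
every component $\cC$ of $G(n,p)$ with at least $m_0$ edges satisfies
\[
  \E^{\cC}_{\pi\otimes\pi}\meet\ge\frac{c\,(k+1)^2m_0^2}{\lambda^2n}.
\]
\end{lemma}

We finish this section with two general lemmas. Let $\mathcal L$ be the generator
of the pair $(X_t,Y_t)$, and let
$\cE(F,F')=-\langle F,\mathcal LF'\rangle_{\pi\otimes\pi}$ be its Dirichlet form.
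Write $\overline F$ for the mean of $F$ under $\pi\otimes\pi$. If $F$ is
symmetric, the two coordinates contribute equally, so
\begin{equation}\label{eq:form}
  \cE(F,F)=\frac1m\sum_y\pi(y)\,\cD\bigl(F(\cdot,y)\bigr).
\end{equation}

\begin{lemma}[Meeting time, energy, and resistance]\label{lem:energy}
Let $G$ be a finite connected graph with $m\ge1$ edges.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F$ vanishes on the diagonal, then
$\overline F^{\,2}\le\cE(F,F)\,\E^G_{\pi\otimes\pi}\meet$.
\item $\tmeet(G)\le4\Kemeny(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h(x,y)=\E^G_{x,y}\meet$ is symmetric, vanishes on the diagonal, and
satisfies $-\mathcal Lh=1$ off it. Hence $\cE(F,h)=\overline F$ whenever $F$
vanishes on the diagonal. In particular $\cE(h,h)=\overline h$, and (a) is the
Cauchy--Schwarz inequality for $\cE$.

Since $h(y,y)=0$, Dirichlet's principle gives
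$h(x,y)\le\Reff(x,y)^{1/2}\,\cD(h(\cdot,y))^{1/2}$. Average over $\pi\otimes\pi$,
and use Cauchy--Schwarz and \eqref{eq:form}. This gives
$\overline h^{\,2}\le\Kemeny\,\cE(h,h)$, that is, $\overline h\le\Kemeny$.

Now start $X$ at $x$ and $Y$ from $\pi$, and wait until $X$ hits an independent
sample $U$ from $\pi$. The expected wait is $\Kemeny$. At that moment the pair has
law $\pi\otimes\pi$, because $Y$ is stationary and independent of $(X,U)$.
Therefore
\[
  \sum_z\pi(z)h(x,z)\le\Kemeny+\overline h\le2\Kemeny\qquad\text{for every }x.
\]
Finally, run coalescing walks from $x$, $y$ and $z$. Any two of them move
independently until they meet. Once the third has met each of the first two, those
two have met as well. Thus $h(x,y)\le h(x,z)+h(y,z)$, and averaging over
$z\sim\pi$ proves (b).
\end{proof}

\begin{lemma}[Survival estimate]\label{lem:survival}
Let $\nu>0$, and suppose that $q_j\in[0,1]$ and $q_{j+1}\le1-\ee^{-\nu q_j}$ for
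all $j\ge0$. Then $q_j\le2\nu^{j/2}/(j+1)$.
\end{lemma}

\begin{proof}
For $x>0$ we have $1/(1-\ee^{-x})=\frac12+\frac12\coth\frac x2\ge\frac12+\frac1x$.
Hence $1/q_{j+1}\ge\frac12+1/(\nu q_j)$, with the convention $1/0=\infty$. By
induction and the arithmetic--geometric mean inequality,
$1/q_j\ge\frac12\sum_{i=0}^j\nu^{-i}\ge\frac12(j+1)\nu^{-j/2}$.
\end{proof}

\section{Proof roadmap}\label{sec:roadmap}

For the upper bound we cut $H$ into independent pieces, one for each kernel edge.
Near criticality there are about $\delta^3n$ pieces, each with volume about
$\delta^{-2}$ and radius about $\delta^{-1}$. Section~\ref{sec:upper} uses the
expansion of the kernel to show that a piece contributes about $\delta^{-3}$ to
$\Kemeny(H)$.

For the lower bound, think of $k\approx1/\eps$, or of $k\approx n^{1/3}$ in the
window. Graph distance truncated at $k$ has too much energy, because it changes
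across every edge. We instead count only those edges from which a trail continues
for $k$ steps in both directions. This lowers distances by at most $2k$, and it
saves a factor of order $k$ in the energy, since a continuation has probability
$O(1/k)$. Section~\ref{sec:lower} carries this out in $G(n,p)$ itself.
Section~\ref{sec:final} chooses the parameters.

\section{Geometric input from the supercritical giant}\label{sec:upper}

In this section we work with the auxiliary model, in regime (i) or (ii). Put
$N=|V(\Kernel)|$ and $M=|E(\Kernel)|$, and write $d(a)$ for the degree of $a$ in
$\Kernel$.

Assign each kernel vertex to one of its incident kernel edges, by a rule depending
only on $\Kernel$. The \emph{piece} $H_e$ consists of the path replacing $e$, the
trees rooted at its interior vertices, and the trees rooted at the kernel vertices
assigned to $e$. The pieces partition $E(H)$ and are independent given $\Kernel$.
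Define
\[
  W_e=|E(H_e)|-1,\qquad
  r_e=L_e-1+(\text{largest height of a tree of }H_e),\qquad
  \xi_e=\delta^2W_e+\delta r_e,
\]
where the largest height is $0$ if the piece has no trees. Then $r_e\le W_e$, and
every vertex of $H_e$ is within distance $r_e$ of an endpoint of $e$.

\begin{lemma}[Deterministic target bound]\label{lem:pieces}
If $\Kernel$ is connected and satisfies \eqref{eq:poincare}, then
\[
  \Kemeny(H)\le C\delta^{-3}\Bigl(N+\sum_e\xi_e^2\Bigr).
\]
\end{lemma}

\begin{proof}
Orient the kernel edges, and let $\nabla g\in\mathbb R^{E(\Kernel)}$ be the vector
of increments of a function $g$ on $V(\Kernel)$. For a kernel vertex $a$, the
number $g(a)-\hat g$ is a linear function of $\nabla g$. So there is a vector
$\theta_a$ in the space of gradients with
$\langle\theta_a,\nabla g\rangle=g(a)-\hat g$ for all $g$. Projecting an arbitrary
$\phi\in\mathbb R^{E(\Kernel)}$ onto that space and applying \eqref{eq:poincare},
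we get
\[
  \sum_ad(a)\langle\theta_a,\phi\rangle^2\le\gamma^{-1}\|\phi\|^2 .
\]
Take $\phi=\theta_a$, and then take $\phi$ to be the indicator of an edge $f$.
This gives $d(a)\|\theta_a\|^2\le\gamma^{-1}$ and
$\sum_ad(a)\theta_a(f)^2\le\gamma^{-1}$. For $e=ab$ set
$Q_{ef}=\theta_a(f)^2+\theta_b(f)^2$. Since all degrees are at least $3$,
\begin{equation}\label{eq:Q}
  \sum_fQ_{ef}\le\gamma^{-1},\qquad
  \sum_eQ_{ef}\le\gamma^{-1},\qquad
  \sum_{e,f}Q_{ef}\le\gamma^{-1}N .
\end{equation}

For any kernel vertices $a,b$ we have
$\langle\theta_a-\theta_b,\nabla g\rangle=g(a)-g(b)$, so $\theta_a-\theta_b$ is a
unit flow between them. Sent along the paths of $H$, it has energy at most
$2\sum_fL_f(\theta_a(f)^2+\theta_b(f)^2)$. By Thomson's principle and the triangle
inequality, any $x\in H_e$ and $y\in H_{e'}$ satisfy
\[
  \Reff^H(x,y)\le s_e+s_{e'},\qquad\text{where } s_e=r_e+2\sum_fQ_{ef}L_f .
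\]
A uniform edge of $H$ lies in $H_e$ with probability $(1+W_e)/|E(H)|$. Hence
\[
  \Kemeny(H)\le2\sum_e(1+W_e)s_e
  =2\sum_e(1+W_e)r_e+4\sum_{e,f}Q_{ef}(1+W_e)L_f .
\]
Since $r_e=0$ when $W_e=0$, we have $(1+W_e)r_e\le2W_er_e\le\delta^{-3}\xi_e^2$.
Since $L_f\le1+r_f$,
\[
  (1+W_e)L_f\le\delta^{-3}(1+\xi_e)(1+\xi_f)\le\delta^{-3}(2+\xi_e^2+\xi_f^2).
\]
Summing with the help of \eqref{eq:Q} proves the lemma.
\end{proof}

\begin{lemma}[Kernel and piece estimates]\label{lem:model}
With high probability, $\Kernel$ is connected and satisfies \eqref{eq:poincare},
and $N+\sum_e\xi_e^2\le C\delta^3n$.
\end{lemma}

\begin{proof}
\emph{The kernel.} The mean of $\Lambda$ is $\eps+\delta\asymp\eps$ and its
standard deviation is $o(\eps)$, so we may condition on a value
$\Lambda\asymp\eps$. Each $D_u\one_{\{D_u\ge3\}}$ is odd with probability at most
$1/2$, so their sum is even with probability at least $1/2$. We may therefore
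ignore the parity condition when proving that the degrees have a property with
high probability.

The variable $N$ is binomial with mean of order
$n\min\{\Lambda,1\}^3\asymp\delta^3n\to\infty$. The mean and variance of
$M=\frac12\sum_uD_u\one_{\{D_u\ge3\}}$ are at most $n\Lambda^3$, because
$j^2\le2j(j-1)(j-2)$ for $j\ge3$. By Chebyshev's inequality, with high probability
\begin{equation}\label{eq:NM}
  N\asymp\delta^3n,\qquad N\le M\le C\eps^3n .
\end{equation}
For $t=\lceil(n\Lambda^3)^{0.01}\rceil$ we have
$\Pbb(\max_uD_u\ge t)\le n\Lambda^t/t!\le t^{100}\Lambda^{t-3}/t!\to0$. Under
\eqref{eq:NM}, $t\le N^{0.02}$ for large $n$. The expansion theorem thus gives
connectivity and \eqref{eq:poincare}.

\emph{The pieces.} Condition on a kernel satisfying \eqref{eq:NM}. The piece $H_e$
contains at most $L_e+1$ trees. Let $T_j$ be the number of vertices of height less
than $j$ in one tree, and put $u_j=\E\exp(\delta^2T_j/4)$. Then $u_0=1$ and
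$u_{j+1}=\exp(\delta^2/4+\mu(u_j-1))$. Since
\[
  \delta^2/4+\mu\delta/2=\delta/2-\delta^2/4\le\log(1+\delta/2),
\]
induction gives $u_j\le1+\delta/2$ for all $j$. As $W_e$ is at most the total
number of vertices in the trees of $H_e$,
\[
  \E\exp(\delta^2W_e/4)\le\E(1+\delta/2)^{L_e+1}
  =\frac{2(1+\delta/2)^2}{1+\delta}\le3 .
\]
Next, the probability $q_j$ that one tree reaches height $j$ satisfies
$q_{j+1}=1-\ee^{-\mu q_j}$. By Lemma~\ref{lem:survival}, for integers
$j\ge1/\delta$,
\[
  \Pbb(r_e\ge2j)\le\Pbb(L_e>j)+q_j\,\E(L_e+1)
  \le\mu^j+\frac{4\mu^{j/2}}{\delta(j+1)}\le5\ee^{-\delta j/2}.
\]
These two estimates show that $\E\xi_e^4\le C$.

If $L_e=1$ and the trees at both ends of $e$ are trivial, then $\xi_e=0$. So
$\Pbb(\xi_e>0)\le3\mu$, and Cauchy--Schwarz and \eqref{eq:parameters} give
$\E\xi_e^2\le C\sqrt\mu\le C\lambda^{-3}$. By independence and Chebyshev's
inequality, $\sum_e\xi_e^2$ exceeds its mean by more than $\lambda^{-3}M$ with
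probability at most $C\lambda^6/M\to0$. Finally, $\lambda^{-3}M\le C\delta^3n$ by
\eqref{eq:parameters} and \eqref{eq:NM}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:target}]
By Lemmas~\ref{lem:pieces} and~\ref{lem:model}, with high probability $H$ is
connected and $\Kemeny(H)\le Cn$. This is a graph property, so it passes to
$\cC_1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

Write $G=G(n,p)$ and $\ell=5k+2$. A \emph{trail} is a directed walk that uses no
undirected edge twice. It is \emph{short} if it has at most $\ell$ edges. A
\emph{witness} for an ordered pair of edges $(e,f)$ is a short trail that begins
with $e$ and in which $f$ is followed by exactly $k$ edges; we allow $e=f$. Let
$S$ be the number of short trails in $G$, and let $Z=Z(G)$ be the number of pairs
that have a witness in $G$.

We first bound the meeting time in terms of $S$ and $Z$, and then estimate these
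two counts.

\subsection*{The test function}

Fix a component $\cC$ with $m\ge m_0$ edges. Call an edge \emph{central} if it is
the middle edge of a trail of length $2k+1$. For $x,y\in\cC$, let $\rho(x,y)$ be
the least number of central edges on a path from $x$ to $y$, and set
\[
  F(x,y)=\min\Bigl\{1,\frac{\rho(x,y)}{k+1}\Bigr\}.
\]
This function is symmetric and vanishes on the diagonal. On a simple path, all
edges except possibly the first $k$ and the last $k$ are central. Hence
\begin{equation}\label{eq:support}
  F(x,y)<1\quad\Longrightarrow\quad\dist(x,y)\le3k .
\end{equation}
Two edges with endpoints within distance $3k$ are the first and last edges of a
short trail, namely the one that joins them by a shortest path. Sampling $x$ and
$y$ as random endpoints of independent uniform edges, we obtain
\begin{equation}\label{eq:mean}
  \overline F\ge1-S/m^2 .
\end{equation}

For an edge $f=uv$ we have $|F(u,y)-F(v,y)|\le1/(k+1)$. Suppose that this
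difference is nonzero. Then $f$ is the middle edge of a trail $P$ of length
$2k+1$, and by \eqref{eq:support} the vertex $y$ is within distance $3k$ of $P$.
We claim that $(e,f)$ has a witness for every edge $e$ at $y$. If $e$ belongs to
$P$, a final segment of $P$ or of its reversal is a witness. Otherwise take a
shortest path from the endpoints of $e$ to the vertices of $P$. It has at most
$3k$ edges and uses neither $e$ nor an edge of $P$. Traverse $e$, then this path,
and then follow $P$ through $f$ to its end, reversing $P$ if necessary. The result
is a witness, since its length is at most $1+3k+(2k+1)=\ell$.

Each pair $(e,f)$ arises in this way from at most two vertices $y$. So
\eqref{eq:form} gives
\begin{equation}\label{eq:energy}
  \cE(F,F)=\frac1{2m^2}\sum_yd(y)\,\cD\bigl(F(\cdot,y)\bigr)
  \le\frac{Z}{m^2(k+1)^2}.
\end{equation}
By \eqref{eq:mean}, \eqref{eq:energy} and Lemma~\ref{lem:energy}(a), the
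conclusion of Lemma~\ref{lem:lower} holds whenever
\begin{equation}\label{eq:goal}
  S\le m_0^2/2\qquad\text{and}\qquad Z\le C\lambda^2n .
\end{equation}

\subsection*{First moments}

Since $\lambda^k\le\ee$, we have $(np)^j\le C\lambda^2$ for $j\le\ell$. In the
complete graph, at most $n^j$ trails of length $j$ start at a given vertex $v$,
and for $j\ge1$ at most $n^{j-1}$ of them end at a given vertex $w$. Therefore
\begin{align}
  \E\,\#\{\text{short trails from }v\}&\le C\lambda^2\ell,\label{eq:free}\\
  \E\,\#\{\text{short trails of positive length from $v$ to $w$}\}
  &\le C\lambda^2\ell/n.\label{eq:pinned}
\end{align}

Let $q_j$ now be the probability that some trail of length $j$ starts at $v$. We
claim that $q_k\le C/\ell$. This is trivial if $k=0$, so let $k\ge1$; then
$\lambda\le2$ and $n\ge8$. For each $w\ne v$, the event that a trail of length
$j+1$ begins with the step $vw$ is increasing and has probability at most $pq_j$.
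By Harris's inequality \cite{harris}, the complements of these events are
positively correlated, so
\[
  q_{j+1}\le1-(1-pq_j)^n\le1-\ee^{-\nu q_j},\qquad\nu=\frac{\lambda}{1-p}.
\]
Here $\nu^k\le\ee\,(1-2/n)^{-n}\le C$, and Lemma~\ref{lem:survival} proves the
claim.

Given that a particular trail is present, it can be prolonged by $k$ edges with
probability at most $q_k$, because the continuation must use other edges. Thus
\eqref{eq:free} yields
\begin{equation}\label{eq:prolong}
  \E\,\#\{\text{short trails from $v$ that can be prolonged by $k$ edges}\}
  \le C\lambda^2 .
\end{equation}
A witness for $(e,f)$, cut just after $f$, is a trail of this kind, and it
determines the pair. Summing \eqref{eq:free} and \eqref{eq:prolong} over $v$ gives
\begin{equation}\label{eq:first}
  \E S\le C\lambda^2\ell n,\qquad \E Z\le C\lambda^2n .
\end{equation}

\subsection*{Concentration}

We show that adding a fixed short trail $\Gamma$ of the complete graph changes $Z$
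little:
\begin{equation}\label{eq:add}
  \E\bigl[Z(G\cup\Gamma)-Z(G)\bigr]\le C\lambda^4\ell^3 .
\end{equation}
A pair $(e,f)$ counted by this difference has a witness $\omega$ in $G\cup\Gamma$
that uses an edge of $\Gamma$. Let $\alpha$ be the initial segment of $\omega$ up
to and including the first such edge. It determines $e$. Reading $\alpha$
backwards and using \eqref{eq:free}, we see that the expected number of possible
segments $\alpha$ in $G\cup\Gamma$ is at most $2\ell\cdot C\lambda^2\ell$.

Condition on the presence of one such $\alpha$. This does not affect the edges
outside $\alpha\cup\Gamma$. If $f\notin\alpha\cup\Gamma$, let $\beta$ be the
maximal segment of $\omega$ that contains $f$ and has no edge in $\Gamma$. It
starts at a vertex of $\Gamma$ and uses no edge of $\alpha\cup\Gamma$. There are
three cases.
\begin{itemize}
\item The edge $f$ lies in $\alpha\cup\Gamma$. There are at most $2\ell$ such
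edges.
\item The segment $\beta$ ends at a vertex of $\Gamma$. Choose its two ends, then
$\beta$, then $f$ on $\beta$. By \eqref{eq:pinned}, the expected number of choices
is at most $(\ell+1)^2\cdot(C\lambda^2\ell/n)\cdot\ell$.
\item Otherwise $\beta$ is a final segment of $\omega$, so it continues for $k$
edges after $f$. By \eqref{eq:prolong}, the expected number of choices for $f$ is
at most $(\ell+1)\cdot C\lambda^2$.
\end{itemize}
Since $\ell^3\le Cn$, each case contributes at most $C\lambda^2\ell$. This proves
\eqref{eq:add}.

For each pair $(e,f)$, list its possible witnesses in a fixed order, and let
$A_{e,f,\Gamma}$ be the event that $\Gamma$ is the first one present in $G$. Then
$Z$ is the sum of the indicators of all these events. Given $\Gamma\subseteq G$,
the graph has the law of $G\cup\Gamma$, which is a product measure. The absence of
all earlier witnesses is a decreasing event, and $Z$ is increasing. So Harris's
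inequality gives $\E[Z\mid A_{e,f,\Gamma}]\le\E Z(G\cup\Gamma)$. By
\eqref{eq:add},
\[
  \E Z^2=\sum_{e,f,\Gamma}\E\bigl[Z\one_{A_{e,f,\Gamma}}\bigr]
  \le\E Z\,\bigl(\E Z+C\lambda^4\ell^3\bigr).
\]
With \eqref{eq:first}, this shows that $\Var Z\le C\lambda^6\ell^3n$. The
inequalities of Chebyshev and Markov now give
\[
  \Pbb\bigl(Z>\E Z+\lambda^2n\bigr)\le\frac{C\lambda^2\ell^3}{n},\qquad
  \Pbb\bigl(S>m_0^2/2\bigr)\le\frac{C\lambda^2\ell n}{m_0^2}.
\]
Outside these two events \eqref{eq:goal} holds. As $\ell\le5(k+1)$,
Lemma~\ref{lem:lower} follows.\qed

\section{Proof of the meeting-time bounds}\label{sec:final}

The middle inequality in \eqref{eq:main} compares an average with a maximum, so
only the outer two need proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
Lemmas~\ref{lem:target} and~\ref{lem:energy}(b) give the upper bound. For the
lower bound, apply Lemma~\ref{lem:lower} with $k=\lfloor1/\eps\rfloor$ and
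$m_0=\eps n/2$. Since
\[
  \frac{\lambda}{2\eps}\le\max\Bigl\{1,\frac1\eps\Bigr\}\le k+1\le\frac\lambda\eps,
\]
its hypotheses hold for large $n$, and the exceptional probability is at most
$C\lambda^5/(\eps^3n)\to0$. By \eqref{eq:giant}, with high probability
\[
  \E^{\cC_1}_{\pi\otimes\pi}\meet
  \ge\frac{c}{\lambda^2n}\Bigl(\frac{\lambda}{2\eps}\Bigr)^2
     \Bigl(\frac{\eps n}{2}\Bigr)^2=\frac{cn}{16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
On the event \eqref{eq:critical}, Lemma~\ref{lem:energy}(b) gives
\[
  \tmeet(\cC_1)\le4\,|E(\cC_1)|\diam(\cC_1)\le4B^2n .
\]
Apply Lemma~\ref{lem:lower} with $\lambda=1+A_0n^{-1/3}$, $m_0=n^{2/3}/B$ and
$k=\lfloor\kappa n^{1/3}\rfloor$, where $0<\kappa\le1/(2+A_0)$. For large $n$ its
hypotheses hold and $\lambda\le2$. The exceptional probability is then at most
$C(\kappa^3+\kappa B^2)$, which is less than $\eta/2$ for a suitable
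$\kappa=\kappa(A_0,\eta)$. So with probability at least $1-\eta$, the upper bound
above holds together with
\[
  \E^{\cC_1}_{\pi\otimes\pi}\meet\ge\frac{c\kappa^2}{4B^2}\,n .\qedhere
\]
\end{proof}

\end{document}
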